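\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Bochner-Riesz means of convex bodies on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the Bochner-Riesz conjecture for convex bodies on quantum tori. In dimension two we prove it for every convex body. In every dimension $d\ge3$ and for every $k\ge2$, we disprove it for a body with $C^k$ boundary and positive curvature: on an irrational quantum torus, there is no $p\ne2$ for which the means of all positive orders converge in $L_p$. We also construct a body with pinched curvature for which, given $\frac{2d}{d+1}<p<\frac{2d}{d-1}$ with $p\neq2$, the means of all positive orders converge in $L_p$ if and only if the deformation parameter is rational. The case of the Euclidean ball remains open for $d\ge3$.
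\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Bochner-Riesz means originate in the spherical summation of multiple Fourier series. They can be attached to any convex body $\Omega\subset\R^d$, that is, to any compact convex set with the origin in its interior. Let
$$\rho(\xi)=\inf\{s>0:\xi\in s\Omega\}\quad\text{and}\quad b^\lambda(\xi)=(1-\rho(\xi))_+^\lambda .$$
The means of order $\lambda$ of a function $f$ on $\T^d$ are the polynomials $\sum_n b^\lambda(n/R)\widehat f(n)z^n$. The Bochner-Riesz conjecture for $\Omega$ is the assertion that they converge to $f$ in $L_p$, as $R\to\infty$, whenever
\begin{equation}\label{conj}
\lambda>\lambda_d(p)=\max\Big\{d\,\Big|\frac1p-\frac12\Big|-\frac12,\;0\Big\}.
\end{equation}
Its core is that every positive order suffices if $p_d'<p<p_d$, where $p_d=\frac{2d}{d-1}$ and $p_d'$ is the conjugate index.

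Let us recall the main known cases. For the ball in dimension $d\geq2$, the order zero is excluded unless $p=2$, by Fefferman's theorem \cite{Fef}. Carleson and Sj\"olin \cite{CS} proved the conjecture for the disc, and Seeger and Ziesler \cite{SZ} proved it for all planar convex bodies. For the ball in any dimension, it follows from the recent solution of the local smoothing conjecture by OpenAI \cite{OAI}; see also Wang's exposition \cite{Wang}.

\medskip

On a quantum torus $\T^d_\theta$, the means are defined by
\begin{equation}\label{means}
B^\lambda_Rx=\sum_{n\in\Z^d}b^\lambda(n/R)\,\widehat x(n)\,U^n .
\end{equation}
Their study was initiated by Chen, Xu and Yin \cite{CXY}, who obtained convergence for the ball when $\lambda>(d-1)|\frac1p-\frac12|$, and showed that completely bounded Fourier multipliers do not depend on $\theta$. Lai \cite{Lai} reached the full range \eqref{conj} for the disc. More recently, Lai \cite{Lai2} treated the critical order at $p=1$, and Lai and Liu \cite{LL} adapted the method of \cite{OAI} to operator-valued waves in the plane. In all these results the exponents are the classical ones. This raises the question whether \eqref{conj} is the correct range on quantum tori in higher dimensions, for the ball and for other positively curved bodies, and whether the answer can depend on $\theta$.

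We show that for convex bodies the conjecture holds in dimension two and is false in all higher dimensions, even under the assumptions of positive curvature and any finite degree of smoothness. Call $\theta$ rational if all its entries are rational, and irrational otherwise. Our results, stated formally in Theorem \ref{thm:quantum}, are as follows. If $d=2$, the means \eqref{means} converge in $L_p(\T^2_\theta)$ in the range \eqref{conj}, for every $\Omega$ and every $\theta$. If $d\ge3$ and $k\ge2$, there is a body with $C^k$ boundary and positive Gaussian curvature such that, for every irrational $\theta$ and $1<p<\infty$, convergence in $L_p(\T^d_\theta)$ requires
\begin{equation}\label{necessary}
\lambda\ge\frac1k\Big\lfloor\frac{d-1}2\Big\rfloor\,\Big|\frac1p-\frac12\Big| .
\end{equation}
So the core of the conjecture fails at every $p\ne2$. For $k=2$, condition \eqref{necessary} is necessary for a generic body in the sense of Baire; when $d=3$ it contradicts \eqref{conj} for all $2<p<\frac{10}3$. For $d\ge4$, counterexamples exist in every $C^k$-neighbourhood of the ball. Finally, the failure is caused by noncommutativity. For every $d\ge3$ we construct a body with $C^{1,1}$ boundary and principal curvatures between two positive constants, for which the core of the conjecture is true when $\theta$ is rational, in particular on the usual torus, and false at every $p\neq 2$ when $\theta$ is irrational.

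We do not decide the conjecture for the ball itself, or for $C^\infty$ bodies, when $d\ge3$ and $\theta$ is irrational; nor do we claim that \eqref{necessary} is optimal. The theorem of \cite{OAI} is used only for the rational half of the last result.

\medskip

Let us indicate where the ingredients come from. A paraboloid in $\R^d$, $d\geq3$, and a sphere in $\R^d$, $d\geq 4$, contain difference sets $X-Y$ with $X$ and $Y$ of positive dimension. For the sphere this is Lenz's configuration, see \cite{Erd}. We dent the surface at some points of a grid in $X-Y$, so that the Schur multiplier $(b^\lambda(\xi-\eta))$ records a Hadamard matrix. That large sumsets can destroy complete boundedness while being harmless for scalar functions is known from the work of Pisier \cite[Section 8.1]{Pis}, Harcharras \cite{Har}, and Neuwirth and Ricard \cite{NR}. To keep the scalar estimate we place the dents on a $\Lambda(p)$-set; such sets were used by Cladek \cite{Cla} to construct planar convex bodies with improved Bochner-Riesz bounds. The passage from Schur multipliers to irrational quantum tori follows an idea of Ricard \cite{Ric}, who showed that, for general symbols, boundedness on $L_p(\T^d_\theta)$ may depend on $\theta$. Our planar proof is different from those of \cite{SZ,Lai,LL}; it rests on the dyadic argument of Rademacher and Menshov.

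\medskip

The paper is arranged in the following way. Section \ref{sec:prelim} fixes notation and states the commutative theorems that we use. Section \ref{sec:basic} gives a sufficient condition for the boundedness of Bochner-Riesz multipliers, and section \ref{sec:hadamard} a necessary one. Sections \ref{sec:plane} and \ref{sec:higher} contain the results on $\R^d$, for $d=2$ and $d\ge3$ respectively. In the last section they are transferred to the usual and quantum tori.

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The constants $C$ and $c$ are positive and may depend on the dimension, the body and the exponents, but not on the functions or the scales under consideration.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative $L_p$-spaces and Fourier multipliers}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We refer to \cite{PX} for the spaces $L_p(\M)$; the Schatten class $L_p(B(\ell_2))$ is denoted by $S_p$. Put $\N=L_\infty(\R^d)\overline\otimes\M$, so that $L_p(\N)=L_p(\R^d;L_p(\M))$ for $1\le p<\infty$. For a bounded Borel function $\sigma:\R^d\to\mathbb C$, let
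$$T_\sigma f(s)=\int_{\R^d}\sigma(\xi)\widehat f(\xi)e^{2\pi\ii s\cdot\xi}d\xi .$$
The norm of $T_\sigma$ on $L_p(\N)$ is denoted by $\|\sigma\|_{M_p(\M)}$, and $M_p=M_p(\mathbb C)$. This norm is submultiplicative, invariant under invertible affine changes of variable, and logarithmically convex in $1/p$. It equals $\|\sigma\|_\infty$ for $p=2$, and takes the same value at $p$ and $p'$ for $1<p<\infty$.

Write $\xi'$ for the first $m\le d$ coordinates of $\xi$. Let $\psi\in C_c^\infty(\R^m)$, or let $m=1$ and $\psi$ be the tent function $\Delta(s)=(1-|s|)_+$. For $w=(e^{2\pi\ii\alpha_1},\dots,e^{2\pi\ii\alpha_m})\in\T^m$, the Poisson formula gives
$$\psi_w(\xi):=\sum_{n\in\Z^m}w^n\psi(\xi'-n)=\sum_{l\in\Z^m}\widehat\psi(\alpha+l)e^{2\pi\ii(\alpha+l)\cdot\xi'} .$$
So $T_{\psi_w}$ is an absolutely convergent combination of translations, and
\begin{equation}\label{poisson}
\sup_{w\in\T^m}\|\psi_w\|_{M_p(\M)}\le C_\psi .
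\end{equation}

\subsection{Convex bodies}
We identify a convex body $\Omega$ with its gauge $\rho$, which is a Lipschitz function. For an integer $k\ge2$, let $\C^k_+$ be the set of bodies with $C^k$ boundary and positive Gaussian curvature. Their gauges are the positive $1$-homogeneous $C^k$ functions on $\R^d\setminus\{0\}$ such that the Hessian of $\rho^2$ is positive definite. Thus $\C_+^k$ is an open subset of the Banach space $C^k(S^{d-1})$, and we give it the induced topology.

\subsection{Three commutative theorems}
Let $p>2$. The $\Lambda(p)$-constant of a finite set $E\subset\Z^m$ is the least $C$ such that
$$\Big\|\sum_{n\in E}c_nw^n\Big\|_{L_p(\T^m)}\le C\Big(\sum_{n\in E}|c_n|^2\Big)^{\frac12},\quad\forall\,c_n\in\mathbb C .$$
It does not increase on passing to a subset. By Minkowski's inequality, it is submultiplicative under Cartesian products.

\begin{thm}[Bourgain \cite{Bou}]\label{thm:bourgain}
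Let $p>2$. For every $n\geq1$ there is a set $E\subset\{0,\dots,n-1\}$ with $|E|\ge c_pn^{2/p}$ and $\Lambda(p)$-constant at most $C_p$.
\end{thm}

\begin{thm}[Seeger and Ziesler \cite{SZ}]\label{thm:SZ}
For every convex body in $\R^2$ and $\lambda>\frac12$, the inverse Fourier transform of $b^\lambda$ is integrable.
\end{thm}

\begin{thm}[OpenAI \cite{OAI}, see also \cite{Wang}]\label{thm:OAI}
For $d\ge2$ and $\lambda>0$, the function $(1-|\xi|^2)_+^\lambda$ belongs to $M_{p_d}$.
\end{thm}

\section{Bochner-Riesz multipliers: basic properties}\label{sec:basic}

Throughout this section $\Omega$ is an arbitrary convex body. The beta integral gives, for $\lambda\geq0$ and ${\rm Re}\,z>\lambda$,
\begin{equation}\label{subord}
b^z(\xi)=\frac{\Gamma(z+1)}{\Gamma(\lambda+1)\Gamma(z-\lambda)}\int_0^1(1-s)^{z-\lambda-1}s^\lambda\, b^\lambda(\xi/s)\,ds,
\end{equation}
where $b^0=\one_\Omega$.

\begin{prop}\label{prop:interp}
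Let $b^{\lambda_i}\in M_{p_i}(\M)$ for $i=0,1$, and $0<t<1$. Then $b^\lambda\in M_p(\M)$ if $\frac1p=\frac{1-t}{p_0}+\frac t{p_1}$ and $\lambda>(1-t)\lambda_0+t\lambda_1$.
\end{prop}

\begin{proof}
By \eqref{subord} and dilation invariance, $\|b^z\|_{M_{p_i}(\M)}$ grows at most polynomially on each vertical line to the right of $\lambda_i$. It remains to apply Stein's interpolation theorem.
\end{proof}

Formula \eqref{subord} also allows us to replace $b^\lambda$ by any convenient approximation of $\one_\Omega$.

\begin{defn}
An approximation of $\Omega$ is a family of Borel functions $(\sigma_\e)_{0<\e<1/2}$ on $\R^d$ such that, for some constant $C$, we have $|\sigma_\e|\le C$, and $\sigma_\e=\one_\Omega$ almost everywhere outside the $C\e$-neighbourhood of $\partial\Omega$.
\end{defn}

\begin{prop}\label{prop:approx}
Let $2<q<\infty$. Assume that $\Omega$ has an approximation with $\|\sigma_\e\|_{M_q(\M)}\le C_\gamma\,\e^{-\gamma}$ for every $\gamma>0$. Then $b^\lambda\in M_p(\M)$ for all $\lambda>0$ and $q'<p<q$.
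\end{prop}

\begin{proof}
Set
$$b_\e(\xi)=\lambda\int_0^1(1-s)^{\lambda-1}\sigma_\e(\xi/s)\,ds .$$
Then $\|b_\e\|_{M_q(\M)}\le C_\gamma\e^{-\gamma}$. By \eqref{subord}, $b^\lambda$ is given by the same integral with $\one_\Omega$ in place of $\sigma_\e$. For almost every $\xi$, only those $s$ with $|s-\rho(\xi)|\lesssim\e$ contribute to the difference. Hence $\|b_\e-b^\lambda\|_\infty\lesssim\e^\mu$ with $\mu=\min\{\lambda,1\}$. If $\frac1p=\frac{1-t}2+\frac tq$ and $0\le t<1$, interpolation yields
$$\|b_\e-b_{\e/2}\|_{M_p(\M)}\lesssim\e^{(1-t)\mu-t\gamma}.$$
For $\gamma$ small this is summable over dyadic $\e$, so $b^\lambda\in M_p(\M)$. The case $p<2$ follows by duality.
\end{proof}

\section{The action of Bochner-Riesz multipliers on Hadamard matrices}\label{sec:hadamard}

Let $1<p<\infty$ and let $\sigma$ be a bounded continuous function on $\R^d$. We denote by $\|\sigma\|_{\Sigma_p}\in[0,\infty]$ the least constant $C$ such that
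\begin{equation}\label{schur}
\big\|\big(\sigma(\xi_i-\eta_j)A_{ij}\big)\big\|_{S_p}\le C\|A\|_{S_p}
\end{equation}
for all $N$, all $\xi_1,\dots,\xi_N,\eta_1,\dots,\eta_N\in\R^d$ and all $N\times N$ matrices $A$. This quantity is dilation invariant and logarithmically convex in $1/p$. Moreover, $\|\sigma\|_{\Sigma_p}=\|\sigma\|_{\Sigma_{p'}}$ and $\|\sigma\|_{\Sigma_2}=\|\sigma\|_\infty$. The next lemma is the easy half of Fourier-Schur transference, see \cite{NR}.

\begin{lem}\label{lem:schur}
We have $\|\sigma\|_{\Sigma_p}\le\|\sigma\|_{M_p(B(\ell_2))}$.
\end{lem}

\begin{proof}
Let $\phi$ be the indicator function of the unit cube, and put
$$f_A(s)=\phi(\e s)\big(A_{ij}e^{2\pi\ii s\cdot(\xi_i-\eta_j)}\big).$$
The last matrix is $A$ multiplied on both sides by diagonal unitaries, so $\|f_A\|_p=\e^{-d/p}\|A\|_{S_p}$. By the Plancherel formula,
$$\e^d\langle T_\sigma f_A,f_B\rangle=\sum_{i,j}A_{ij}\overline{B_{ij}}\int_{\R^d}\sigma(\xi_i-\eta_j+\e\zeta)|\widehat\phi(\zeta)|^2d\zeta .$$
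Let $\e\to0$ and take the supremum over $\|B\|_{S_{p'}}\le1$.
\end{proof}

When $N$ is a power of $2$, the Hadamard matrix $H$ of size $N$ is the corresponding tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. All its singular values equal $\sqrt N$, and at least half of its entries equal $1$.

\begin{lem}\label{lem:hadamard}
Let $\delta>0$ and let $H$ be the Hadamard matrix of size $N$. Assume that there are points $\xi_i,\eta_j\in\R^d$ with
\begin{equation}\label{pattern}
\rho(\xi_i-\eta_j)=1\ \text{ if }H_{ij}=1,\qquad \rho(\xi_i-\eta_j)\ge1+\delta\ \text{ if }H_{ij}=-1 .
\end{equation}
Then, for every continuous $F:[0,\infty)\to[0,\infty)$ vanishing on $[1,\infty)$,
$$\|F\circ\rho\|_{\Sigma_p}\ge\frac12\,F\Big(\frac1{1+\delta}\Big)N^{|\frac1p-\frac12|}.$$
In particular, $\|b^\lambda\|_{\Sigma_p}\gtrsim\delta^\lambda N^{|\frac1p-\frac12|}$ if $\delta\le1$.
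\end{lem}

\begin{proof}
We may assume $p\ge2$. Apply \eqref{schur} to $A=H$ and to the points $\xi_i/(1+\delta)$, $\eta_j/(1+\delta)$. The matrix on the left has the entry $F(\frac1{1+\delta})$ where $H_{ij}=1$, and $0$ elsewhere. Testing it on the constant vector, we see that its operator norm, and so its $S_p$-norm, is at least $\frac N2F(\frac1{1+\delta})$. On the other hand, $\|H\|_{S_p}=N^{\frac12+\frac1p}$.
\end{proof}

We will realize \eqref{pattern} at infinitely many scales on a single body, with the help of the following grids. Given $a\ge1$, put, for $j\ge1$,
\begin{equation}\label{grid}
n_j=2^{j^2},\qquad r_j=\frac{2^{-j-1}}{n_j},\qquad G_j=\{2^{-j}+r_jl:0\le l<n_j\}^a\subset[0,1]^a .
\end{equation}
In the maximum norm, each point of $G_j\times G_j$ is at distance at least $r_j$ from all other points of $\bigcup_iG_i\times G_i$. Note also that
\begin{equation}\label{ratio}
\lim_{j\to\infty}\frac{\log n_j}{\log(1/r_j)}=1 .
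\end{equation}

\section{Planar bodies}\label{sec:plane}

\begin{thm}\label{thm:plane}
Let $\Omega\subset\R^2$ be a convex body, $1\le p<\infty$ and $\lambda>\lambda_2(p)$. Then $b^\lambda\in M_p(\M)$ for every $\M$.
\end{thm}

The proof depends on a local smoothing estimate that holds uniformly for all convex phases.

\begin{lem}\label{lem:smoothing}
Let $I\subset\Z$ be an interval with at most $2^L$ elements, $L\ge1$, and let $(h_k)_{k\in I}$ be a convex or concave real sequence. For $x_k\in L_4(\M)$, put
$$F_t(w)=\sum_{k\in I}e^{-2\pi\ii th_k}x_kw^k,\quad w\in\T .$$
Then for every $T>0$, with norms taken in $L_4(\T;L_4(\M))$ and an absolute constant,
$$\frac1T\int_{-T}^T\|F_t\|_4^4\,dt\lesssim L^2\|F_0\|_4^4 .$$
\end{lem}

\begin{proof}
Replacing $h$ by $Th$, we assume $T=1$. Put $x_k=0$ for $k\notin I$. By the Plancherel formula,
\begin{equation}\label{fourth}
\|F_t\|_4^4=\|F_tF_t^*\|_2^2=\sum_{n\in\Z}\Big\|\sum_ke^{-2\pi\ii t(h_{k+n}-h_k)}x_{k+n}x_k^*\Big\|_2^2 .
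\end{equation}
Fix $n$, and write $c_k=x_{k+n}x_k^*$ and $\mu_k=h_{k+n}-h_k$ for $k\in I\cap(I-n)$. The $L_2(\M)$-valued function $s\mapsto\sum_{|\mu_k-s|\le1/4}c_k$ has Fourier transform $\frac{\sin(\pi t/2)}{\pi t}\sum_ke^{-2\pi\ii t\mu_k}c_k$. So, as in Gallagher's lemma \cite{Gal},
\begin{equation}\label{gallagher}
\int_{-1}^1\Big\|\sum_ke^{-2\pi\ii t\mu_k}c_k\Big\|_2^2dt\le\pi^2\int_0^1\sum_{l\in\Z}\Big\|\sum_{|\mu_k-s-l|\le1/4}c_k\Big\|_2^2\,ds .
\end{equation}
The sequence $(\mu_k)$ is monotone. Hence, for fixed $s$, the inner sums on the right run over disjoint intervals of integers.

For $0\le y<2^L$ and $0\le i\le L$, let $\mathcal D_{y,i}$ be the partition of $\Z$ into the intervals $[y+2^il,y+2^i(l+1))$. For each integer $y$, a subinterval of $I$ is a disjoint union of at most $2(L+1)$ members of $\bigcup_i\mathcal D_{y,i}$. By the Cauchy-Schwarz inequality, \eqref{fourth} and \eqref{gallagher},
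$$\int_{-1}^1\|F_t\|_4^4dt\lesssim L\sum_{i=0}^L\sum_{J\in\mathcal D_{y,i}}\sum_n\Big\|\sum_{k\in J}x_{k+n}x_k^*\Big\|_2^2
=L\sum_{i=0}^L\sum_{J\in\mathcal D_{y,i}}\int_\T\tau\big(|F_0|^2|F^J|^2\big)dw ,$$
where $F^J=\sum_{k\in J}x_kw^k$ and $|x|^2=x^*x$. Now we average over $y$. We have
$$2^{-L}\sum_y\sum_{J\in\mathcal D_{y,i}}|F^J|^2=\sum_{k,k'}\big(1-2^{-i}|k-k'|\big)_+x_k^*x_{k'}w^{k'-k}.$$
This is a Fej\'er mean of $|F_0|^2$, so its $L_2$-norm is at most $\|F_0\|_4^2$. Thus each $i$ contributes at most $\|F_0\|_4^4$ to the averaged sum, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
\emph{Step 1.} We construct an approximation of $\Omega$. Let $\Omega\subset[-A,A]^2$, and let $I$ be the interval of those $k\in\Z$ for which the line $\xi_1=\e k$ meets $\Omega$. Then $|I|\le2^L$ for an integer $L\approx\log(1/\e)$. Write the section of $\Omega$ by this line as $h_k^-\le\xi_2\le h_k^+$; the sequence $h^-$ is convex and $h^+$ is concave. Take a smooth probability density $\phi$ supported in $[-1,1]$, put $\phi_\e=\e^{-1}\phi(\cdot/\e)$, and define
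$$\sigma_\e(\xi)=\sum_{k\in I}\Delta(\xi_1/\e-k)\,\big(\one_{[h_k^-,h_k^+]}*\phi_\e\big)(\xi_2).$$
Since $\sigma_\e(\xi)$ is an average of values of $\one_\Omega$ on $\xi+[-\e,\e]^2$, this is an approximation of $\Omega$.

Let $\chi$ be smooth, supported in $[-A-2,A+2]$ and equal to $1$ on $[-A-1,A+1]$, and let $\Phi=\one_{[0,4A+4]}*\phi_\e$. Then
$$\sigma_\e(\xi)=\chi(\xi_2)\big(\sigma^-(\xi)-\sigma^+(\xi)\big),\qquad\sigma^\pm(\xi)=\sum_{k\in I}\Delta(\xi_1/\e-k)\Phi(\xi_2-h_k^\pm).$$
Moreover, $|\widehat\Phi(t)|\lesssim W(t):=(1+|t|)^{-1}(1+\e|t|)^{-1}$ and $\|W\|_1\lesssim L$.

\emph{Step 2.} We estimate $\sigma^\pm$. Let $f\in L_4(\N)$, and let $f_k$ be its image under the multiplier $\Delta(\xi_1/\e-k)$. By Fourier inversion in $\xi_2$,
$$\|T_{\sigma^\pm}f\|_4\lesssim\int_\R W(t)\|u_t\|_4\,dt,\qquad u_t=\sum_{k\in I}e^{-2\pi\ii th_k^\pm}f_k .$$
Let $F_t$ be as in Lemma \ref{lem:smoothing}, with the algebra $\N$ in place of $\M$, $h=h^\pm$ and $x_k=f_k$. The spectrum of $f_{k+n}f_k^*$ lies in the strip $|\xi_1-\e n|\le2\e$, and these strips have bounded overlap. Expanding $u_tu_t^*$ and comparing with \eqref{fourth}, we get $\|u_t\|_4\lesssim\|F_t\|_4$. As $W$ is even and decreasing on $[0,\infty)$, it is a superposition of the functions $\one_{[-T,T]}$. So the lemma and H\"older's inequality give
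$$\|T_{\sigma^\pm}f\|_4\lesssim\|W\|_1L^{\frac12}\|F_0\|_4 .$$
Finally, $F_0$ is a partial sum of the Fourier series of $w\mapsto\sum_{k\in\Z}w^kf_k$, a function whose values have norm $\lesssim\|f\|_4$ by \eqref{poisson}. The $L_1$-bound for the Dirichlet kernel yields $\|F_0\|_4\lesssim L\|f\|_4$. Therefore
$$\|\sigma_\e\|_{M_4(\M)}\lesssim\big(\log(1/\e)\big)^{\frac52}.$$

\emph{Step 3.} By Proposition \ref{prop:approx}, $b^\lambda\in M_p(\M)$ for $\lambda>0$ and $\frac43<p<4$. By Theorem \ref{thm:SZ}, $b^\lambda\in M_1(\M)$ for $\lambda>\frac12$. Proposition \ref{prop:interp} and duality complete the proof.
\end{proof}

\section{Bodies in higher dimensions}\label{sec:higher}

In this section $d\ge3$. Our first theorem, together with Lemma \ref{lem:schur}, shows that Theorem \ref{thm:plane} has no analogue in these dimensions, already for matrix-valued functions. To shorten the statements, we say that $\Omega$ \emph{has loss} $\gamma$ if
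$$\|b^\lambda\|_{\Sigma_p}=\infty\quad\text{whenever}\quad1<p<\infty\ \text{ and }\ 0<\lambda<\gamma\Big|\frac1p-\frac12\Big| .$$

\begin{thm}\label{thm:Ck}
Let $d\ge3$ and $k\ge2$.
\begin{enumerate}[\rm(i)]
\item There is a body in $\C^k_+$ with loss $\frac1k\lfloor\frac{d-1}2\rfloor$.
\item The bodies with loss $\frac12\lfloor\frac{d-1}2\rfloor$ form a residual subset of $\C^2_+$.
\item If $d\ge4$, the ball is a limit in $\C^k_+$ of bodies with loss $\frac1k\big(\lfloor\frac d2\rfloor-1\big)$.
\end{enumerate}
\end{thm}

Let $a\geq1$. We say that a body $\Omega_0$ has a \emph{difference patch of rank $a$} if there are maps $\xi,\eta:[0,1]^a\to\R^d$ and $c_0>0$ such that $\zeta(u,v)=\xi(u)-\eta(v)$ belongs to $\partial\Omega_0$ for all $u,v$, and
$$|\zeta(u,v)-\zeta(u',v')|\ge c_0\|(u,v)-(u',v')\|_\infty .$$

\begin{lem}\label{lem:dent}
If $\Omega_0\in\C^k_+$ has a difference patch of rank $a$, then it is a limit in $\C^k_+$ of bodies with loss $a/k$.
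\end{lem}

\begin{proof}
We use the grids \eqref{grid}. Index the rows and columns of the Hadamard matrix $H^{(j)}$ of size $n_j^a$ by $G_j$. Take a nonnegative $\phi\in C_c^\infty(\R^d)$, supported in the ball of radius $c_0/3$, with $\phi(0)=1$. Put
$$g=\sum_{j\ge1}\frac{r_j^k}j\,g_j,\qquad g_j=\sum_{u,v\in G_j,\ H^{(j)}_{uv}=-1}\phi\Big(\frac{\cdot-\zeta(u,v)}{r_j}\Big).$$
The balls of radius $c_0r_j/3$ centered at $\zeta(u,v)$, for $j\ge1$ and $u,v\in G_j$, are pairwise disjoint, and the $j$-th term of the series has $C^k$-norm $\lesssim1/j$. So the series converges in $C^k(\R^d)$. Let $\rho_0$ be the gauge of $\Omega_0$ and
$$\rho(\xi)=\rho_0(\xi)\big(1+\e\, g(\xi/\rho_0(\xi))\big).$$
As $\e\to0$, $\rho$ tends to $\rho_0$ in $C^k(S^{d-1})$. Thus $\rho\in\C_+^k$ for small $\e>0$.

For $u,v\in G_j$, the value $\rho(\xi(u)-\eta(v))$ is $1$ if $H^{(j)}_{uv}=1$, and $1+\e r_j^k/j$ otherwise. Lemma \ref{lem:hadamard} gives
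$$\|b^\lambda\|_{\Sigma_p}\gtrsim\big(\e r_j^k/j\big)^\lambda\,n_j^{a|\frac1p-\frac12|},\quad\forall\,j\ge1 .$$
By \eqref{ratio}, the right hand side is unbounded if $k\lambda<a|\frac1p-\frac12|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ck}]
\emph{Step 1.} Let $a=\lfloor\frac{d-1}2\rfloor$. We claim that the $C^\infty$ bodies with a difference patch of rank $a$ are dense in $\C_+^2$. Since $\C^2_+$ is open, it suffices to approximate a $C^\infty$ body. Near some point, write its boundary as the graph of a function $h$ defined near $0\in\R^{d-1}$. Let $q$ be the second order Taylor polynomial of $h$ at $0$, and let $\chi\in C_c^\infty(\R^{d-1})$ equal $1$ near $0$. Replace $h$ by $h+\chi(\cdot/\e)(q-h)$. This changes $h$, and so the gauge, by $O(\e)$ in $C^2$. The new boundary contains a piece of the graph of $q$. After a rotation of $\R^{d-1}$, $q$ has no mixed terms. Hence, for small $c>0$,
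$$\zeta(u,v)=\big(y,q(y)\big),\qquad y=c\,(u,v,0)\in\R^a\times\R^a\times\R^{d-1-2a},$$
lies on the new boundary and is the sum of a function of $u$ and a function of $v$. This proves the claim. Lemma \ref{lem:dent} now gives (i), and shows that the bodies with loss $a/2$ are dense in $\C^2_+$.

\emph{Step 2.} Take $n\in\mathbb N$ and rational numbers $p>2$ and $0<\lambda<\frac a2(\frac12-\frac1p)$. The set of bodies in $\C_+^2$ with $\|b^\lambda\|_{\Sigma_p}\le n$ is closed, because each inequality \eqref{schur} involves finitely many values of $\rho$. Its interior is empty by Step 1. Suppose that a body does not have loss $a/2$. By duality, $\|b^\lambda\|_{\Sigma_p}<\infty$ for some real $p>2$ and $0<\lambda<\frac a2(\frac12-\frac1p)$. This remains true if we decrease $p$ towards $2$, by interpolation, or increase $\lambda$, by \eqref{subord}. So the body belongs to one of the countably many sets above, which proves (ii).

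\emph{Step 3.} Let $d\ge4$ and $a=\lfloor\frac d2\rfloor-1$. Take a bi-Lipschitz embedding $\omega$ of $[0,1]^a$ into the sphere $S^a\subset\R^{a+1}$. The maps
$$\xi(u)=2^{-\frac12}(\omega(u),0,0),\qquad\eta(v)=2^{-\frac12}(0,\omega(v),0),$$
with values in $\R^{a+1}\times\R^{a+1}\times\R^{d-2a-2}$, define a difference patch of the unit ball. So (iii) follows from Lemma \ref{lem:dent}.
\end{proof}

\begin{rmk}
For $C^\infty$ bodies, the construction still rules out logarithmic damping. Start from a $C^\infty$ body in Lemma \ref{lem:dent}, and replace the heights $r_j^k/j$ by $r_j^j$. The resulting body is $C^\infty$ and positively curved. Let $F(s)=(1-\log(1-s))^{-A}$ for $s<1$ and $F(s)=0$ for $s\geq1$. Lemma \ref{lem:hadamard} bounds $\|F\circ\rho\|_{\Sigma_p}$ from below by a multiple of $j^{-3A}2^{aj^2|\frac1p-\frac12|}$. Hence $\|F\circ\rho\|_{\Sigma_p}=\infty$ for all $A>0$ and $p\ne2$.
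\end{rmk}

Our second theorem shows that the dents can be chosen so that they do no harm to scalar functions.

\begin{thm}\label{thm:separation}
Let $d\ge3$. There is a convex body with $C^{1,1}$ boundary, whose principal curvatures lie almost everywhere between two positive constants, such that
\begin{enumerate}[\rm(i)]
\item $b^\lambda\in M_p$ for all $\lambda>0$ and $p_d'<p<p_d$;
\item the body has loss $\frac{d-1}{2d}\lfloor\frac{d-1}2\rfloor$.
\end{enumerate}
\end{thm}

We need three lemmas. Write $\xi=(\xi',\xi_d)$ with $\xi'\in\R^{d-1}$, and let $K=[-\frac18,\frac18]^{d-1}$. The first lemma provides a dent made of finitely many pieces of quadrics.

\begin{lem}\label{lem:bump}
There is a $C^1$ function $g_0$ on $\R^{d-1}$, supported in $K$, such that $0\le g_0\le g_0(0)=2^{-8}$ and $\nabla g_0$ is $1$-Lipschitz. Moreover, up to a null set, $K$ is the disjoint union of finitely many open convex polytopes $K_i$, on each of which $g_0$ agrees with a polynomial $q_i$ of degree at most $2$.
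\end{lem}

\begin{proof}
Let $f_1(y)=\|y\|_\infty$ and $f_2(y)=\max\{1,\|y\|_\infty\}$, and consider the Moreau envelopes
$$e_i(x)=\min_y\Big(f_i(y)+\frac12|x-y|^2\Big),\quad i=1,2 .$$
They are convex with $1$-Lipschitz gradient, so their Hessians lie between $0$ and $I$. As $e_i$ is the Legendre transform of $f_i^*+\frac12|\cdot|^2$, it is a polynomial of degree at most $2$ on each of finitely many polyhedra covering $\R^{d-1}$; see \cite[Theorem 11.14]{RW}. We have $0\le e_2-e_1\le1$, with the value $1$ at the origin. Since $f_i$ is $1$-Lipschitz, the minimizer satisfies $|x-y|\le1$. So $e_1(x)=e_2(x)$ if $\|x\|_\infty\ge2$. We take $g_0(x)=2^{-8}(e_2-e_1)(16x)$.
\end{proof}

Fix a smooth nondecreasing function $\beta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a positive definite matrix $Q$ of size $d-1$ and $0<\e<\frac12$, put
$$P_{Q,\e}(\xi)=\beta\Big(\frac{\xi_d-Q\xi'\cdot\xi'-\e\xi_d^2}\e\Big).$$

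\begin{lem}\label{lem:quadric}
For $0<\gamma<1$, the functions $\beta((1-|\xi|^2)/\e)$ and $P_{Q,\e}$ have $M_{p_d}$-norm at most $C_\gamma\e^{-\gamma}$.
\end{lem}

\begin{proof}
We have $v_+^{-\gamma}*v_+^\gamma=c_\gamma v_+$ with $c_\gamma>0$. So $\psi=c_\gamma^{-1}\beta''*v_+^{-\gamma}$ satisfies $\psi*v_+^\gamma=\beta$. The function $\psi$ is bounded and supported in $[0,\infty)$, and $\psi(v)=O(v^{-1-\gamma})$ at infinity because $\int\beta''=0$. Now
$$\beta\Big(\frac{1-|\xi|^2}\e\Big)=\e^{-\gamma}\int_0^{1/\e}(1-\e v-|\xi|^2)_+^\gamma\,\psi(v)\,dv ,$$
so the first assertion follows, for all $0<\e<1$, from Theorem \ref{thm:OAI} and dilation invariance. For the second one, observe that
$$P_{Q,\e}(\xi)=\beta\Big(\frac{1-|\Theta\xi|^2}{4\e^2}\Big),\qquad\Theta\xi=\big(2\sqrt\e\,Q^{\frac12}\xi',\,1-2\e\xi_d\big),$$
and use affine invariance and the first assertion with $\gamma/2$.
\end{proof}

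\begin{lem}\label{lem:lambda}
Let $2<p<\infty$, and let $S\subset\Z^{d-1}$ be a finite set with $\Lambda(p)$-constant $C_S$. For a convex polytope $K'\subset K$, a multiplier $\sigma\in M_p$ and arbitrary points $c_n\in\R^d$,
$$\Big\|\sum_{n\in S}\one_{K'}(\xi'-n)\,\sigma(\xi-c_n)\Big\|_{M_p}\le C_{p,K'}\,C_S\,\|\sigma\|_{M_p}.$$
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty((-\frac14,\frac14)^{d-1})$ equal $1$ on $K$. Given $f\in L_p(\R^d)$, let $f_n$ be its image under the multiplier $\psi(\xi'-n)$, and $F_n$ the image of $f_n$ under $\one_{K'}(\xi'-n)\sigma(\xi-c_n)$. We have to estimate $\sum_{n\in S}F_n$. In the notation of \eqref{poisson},
$$\sum_{n\in S}F_n=T_{\psi_{\overline w}}\Big(\sum_{n\in S}w^nF_n\Big),\quad\forall\,w\in\T^{d-1}.$$
Taking $p$-th powers of the norms and integrating in $w$, we get
$$\Big\|\sum_{n\in S}F_n\Big\|_p\lesssim C_S\Big\|\Big(\sum_{n\in S}|F_n|^2\Big)^{\frac12}\Big\|_p .$$
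A translation of a symbol conjugates the operator by a modulation, which does not affect square functions. Also $\one_{K'}(\xi')\in M_p$, by the boundedness of the Hilbert transform. So two applications of the Marcinkiewicz-Zygmund theorem on $\ell_2$-valued extensions give
$$\Big\|\Big(\sum_{n\in S}|F_n|^2\Big)^{\frac12}\Big\|_p\le C_{p,K'}\|\sigma\|_{M_p}\Big\|\Big(\sum_{n}|f_n|^2\Big)^{\frac12}\Big\|_p .$$
The last square function is pointwise the $L_2(dw)$-norm of $T_{\psi_w}f$, so it is at most the $L_p(dw)$-norm. By \eqref{poisson}, its norm in $L_p(\R^d)$ is $\lesssim\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
\emph{Step 1.} We construct the body. Start with
$$\Omega_0=\Big\{\xi:|\xi|^2-\big(\min\{\xi_d+\tfrac12,0\}\big)^2\le1\Big\}.$$
The defining function is convex and $C^{1,1}$. The boundary of $\Omega_0$ consists of the unit sphere in the region $\xi_d\ge-\frac12$, and of the paraboloid $\xi_d=|\xi'|^2-\frac54$ in the region $\xi_d\le-\frac12$.

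Let $a=\lfloor\frac{d-1}2\rfloor$, and let $n_j,r_j$ be as in \eqref{grid}. By Theorem \ref{thm:bourgain}, there are sets $E_j\subset\{0,\dots,n_j-1\}$ with uniformly bounded $\Lambda(p_d)$-constants, such that $|E_j|\gtrsim n_j^{2/p_d}$ and $|E_j|$ is a power of $2$. Index the Hadamard matrix $H^{(j)}$ of size $|E_j|^a$ by $G_j'=(2^{-j}+r_jE_j)^a\subset G_j$, and put
$$S_j=\{(u,v,0)\in\R^{d-1}:u,v\in G_j',\ H^{(j)}_{uv}=-1\}.$$
The cubes $(u,v,0)+r_jK$, for $j\geq1$ and $u,v\in G_j'$, are pairwise disjoint. They lie in $\{|\xi'|\le\frac12\}$ for $j\ge j_0$, say. Define
$$h(\xi')=|\xi'|^2-\frac54+\sum_{j\ge j_0}\sum_{\kappa\in S_j}r_j^2\,g_0\Big(\frac{\xi'-\kappa}{r_j}\Big),\qquad\Omega=\Omega_0\cap\{\xi_d\ge h(\xi')\}.$$
The series converges in $C^1$ and its partial sums have $1$-Lipschitz gradients. So $h\in C^{1,1}$ and $I\le D^2h\le3I$ almost everywhere. On the cubes we have $h<-\frac34$. Hence $\Omega$ is a convex body, which coincides with the unit ball in the region $\xi_d>-\frac12$ and with the epigraph of $h$ in the region $\xi_d\le-\frac12$. It has the announced regularity and curvature.

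\emph{Step 2.} We prove (ii). For $u,v\in G_j'$, let
$$\xi(u)=\big(u,0,0,|u|^2-\tfrac54\big),\qquad\eta(v)=-\big(0,v,0,|v|^2\big),\qquad\zeta=\xi(u)-\eta(v).$$
If $H^{(j)}_{uv}=1$, then $\zeta\in\partial\Omega$. Otherwise $h(\zeta')-\zeta_d=2^{-8}r_j^2$, so that the distance from $\zeta$ to $\Omega$ is $\gtrsim r_j^2$. As $\zeta/\rho(\zeta)\in\Omega$, this gives $\rho(\zeta)\ge1+cr_j^2$. By Lemma \ref{lem:hadamard},
$$\|b^\lambda\|_{\Sigma_p}\gtrsim r_j^{2\lambda}\,n_j^{\frac{2a}{p_d}|\frac1p-\frac12|},\quad\forall\,j\ge j_0 .$$
In view of \eqref{ratio}, $\Omega$ has loss $a/p_d$, which is (ii).

\emph{Step 3.} We construct an approximation of $\Omega$. Let $\kappa\in S_j$. On the polytope $\kappa+r_jK_i$, the function $h$ is a quadratic polynomial with uniformly bounded coefficients. Its quadratic part is given by the matrix $Q_i=I+\frac12D^2q_i\ge\frac12I$, which depends neither on $j$ nor on $\kappa$. So the graph of this polynomial is the paraboloid $\xi_d=Q_i\xi'\cdot\xi'$ translated by a vector $c_{i,\kappa}$, and these vectors stay in a bounded set. With $c_*=(0,-\frac54)$, put
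$$\pi_\e(\xi)=P_{I,\e}(\xi-c_*)+\sum_{j\ge j_0,\ r_j^2>\e}\ \sum_i\sum_{\kappa\in S_j}\one_{\kappa+r_jK_i}(\xi')\big(P_{Q_i,\e}(\xi-c_{i,\kappa})-P_{I,\e}(\xi-c_*)\big).$$
Then $0\le\pi_\e\le1$. The dents omitted from this sum have height at most $\e$. So, at almost every point of the strip $-2\le\xi_d\le-\frac12$, we have either $\pi_\e(\xi)=\one_\Omega(\xi)$ or $|\xi_d-h(\xi')|\lesssim\e$. In the latter case, $\xi$ is at distance $\lesssim\e$ from $\partial\Omega$. It follows that
$$\sigma_\e(\xi)=\one_{(-\frac12,\infty)}(\xi_d)\,\beta\Big(\frac{1-|\xi|^2}\e\Big)+\one_{[-2,-\frac12]}(\xi_d)\,\pi_\e(\xi)$$
is an approximation of $\Omega$.

\emph{Step 4.} We prove (i). For fixed $j$, a translation and a dilation of $\xi'$ send $S_j$ onto a subset of $E_j^{2a}\times\{0\}\subset\Z^{d-1}$, whose $\Lambda(p_d)$-constant is bounded uniformly in $j$. By affine invariance and Lemmas \ref{lem:lambda} and \ref{lem:quadric}, each sum over $\kappa$ in the definition of $\pi_\e$ has $M_{p_d}$-norm at most $C_\gamma\e^{-\gamma}$. There are $O(\log(1/\e))$ such sums. The indicator functions of intervals in $\xi_d$ belong to $M_{p_d}$. Thus
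$$\|\sigma_\e\|_{M_{p_d}}\le C_\gamma\,\e^{-\gamma}\log(1/\e),\quad\forall\,0<\gamma<1 ,$$
and Proposition \ref{prop:approx} completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Applications to tori}
Let $\sigma$ be bounded and continuous, and $1\le p<\infty$. By the vector-valued form of de Leeuw's theorem (see \cite[Section 5.7]{HNVW}), the multiplier $(\sigma(n/R))_{n\in\Z^d}$ has norm at most $\|\sigma\|_{M_p(\M)}$ on $L_p(\T^d;L_p(\M))$, for every $R>0$. Since trigonometric polynomials are dense, we obtain the following.

\begin{cor}\label{cor:tori}
\begin{enumerate}[\rm(i)]
\item For a planar convex body, $1\le p<\infty$ and $\lambda>\lambda_2(p)$, the Bochner-Riesz means of order $\lambda$ are uniformly bounded and converge in $L_p(\T^2;L_p(\M))$.
\item For the body of Theorem \ref{thm:separation} and $p_d'<p<p_d$, the means of every positive order are uniformly bounded and converge in $L_p(\T^d)$.
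\end{enumerate}
\end{cor}

\subsection{Applications to quantum tori}
Let $\theta$ be a real skew-symmetric $d\times d$ matrix. The quantum torus $\T^d_\theta$ is the von Neumann algebra generated by unitaries $U_1,\dots,U_d$ with $U_kU_j=e^{2\pi\ii\theta_{kj}}U_jU_k$, equipped with the normal faithful tracial state $\tau$ that vanishes on $U^n=U_1^{n_1}\cdots U_d^{n_d}$ for $n\ne0$. We write $\widehat x(n)=\tau((U^n)^*x)$, and denote by $T_{\sigma,R}$ the multiplier $U^n\mapsto\sigma(n/R)U^n$. For $z\in\T^d$, let $\alpha_z$ be the trace preserving automorphism with $\alpha_z(U^n)=z^nU^n$. The map $x\mapsto(z\mapsto\alpha_z(x))$ is an isometry of $L_p(\T^d_\theta)$ into $L_p(\T^d;L_p(\T^d_\theta))$ which intertwines Fourier multipliers \cite{CXY}.

We say that the means \eqref{means} converge in $L_p(\T^d_\theta)$ if $\|B_R^\lambda x-x\|_p\to0$ for every $x\in L_p(\T^d_\theta)$. For $p<\infty$, by the uniform boundedness principle and the density of polynomials, this is equivalent to the uniform boundedness of the $B^\lambda_R$.

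The next lemma is a version of Ricard's transference \cite{Ric} for dilated symbols.

\begin{lem}\label{lem:irrational}
Let $\theta$ be irrational, $1<p<\infty$, and $\sigma$ bounded and continuous. Then
$$\|\sigma\|_{\Sigma_p}\le\sup_{R>0}\|T_{\sigma,R}\|_{L_p(\T^d_\theta)\to L_p(\T^d_\theta)} .$$
\end{lem}

\begin{proof}
Assume that the supremum $C$ is finite. By continuity, it suffices to prove \eqref{schur} when all $\xi_i,\eta_j$ belong to $D^{-1}\Z^d$ for some integer $D\geq1$. Two generators with irrational $\theta_{kj}$ generate a ${\rm II}_1$ factor. So $\T^d_\theta$ contains a unital copy of the $N\times N$ matrices, with matrix units $e_{ij}$. We identify $A$ with $\sum A_{ij}e_{ij}$; then $\|A\|_p=N^{-1/p}\|A\|_{S_p}$.

By Dirichlet's theorem, there is a sequence of integers $q\to\infty$ along which all entries of $q\theta$ tend to $0$ modulo $1$. All limits below are taken along this sequence. Put $R=Dq$ and
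$$u_i=U^{R\xi_i},\qquad v_j=U^{R\eta_j},\qquad u=\sum_iu_ie_{ii},\qquad v=\sum_jv_je_{jj}.$$
Since $R\xi_i,R\eta_j\in q\Z^d$, conjugation by $u_i$ or $v_j$ is an automorphism $\alpha_z$ with $z\to1$. So the commutators of these unitaries with the matrix units tend to $0$ in $L_2$. Consequently $u^*u\to1$ and $v^*v\to1$ in $L_2$, while $\|u\|_\infty,\|v\|_\infty\le N$. It follows that $\tau(|uAv^*|^{2l})\to\tau(|A|^{2l})$ for every $l\ge1$. By the Weierstrass theorem,
\begin{equation}\label{limit-norm}
\|uAv^*\|_p\to\|A\|_p\quad\text{for every matrix }A.
\end{equation}
Next, we claim that for every $y\in L_p(\T^d_\theta)$,
\begin{equation}\label{limit-mult}
\big\|T_{\sigma,R}(u_iyv_j^*)-\sigma(\xi_i-\eta_j)\,u_iyv_j^*\big\|_p\to0 .
\end{equation}
Indeed, $u_iU^nv_j^*$ is an eigenvector of $T_{\sigma,R}$ with eigenvalue $\sigma(\xi_i-\eta_j+n/R)$. This proves \eqref{limit-mult} for polynomials, and the general case follows by density since $C<\infty$.

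Let $A'=(\sigma(\xi_i-\eta_j)A_{ij})$. As $uAv^*=\sum A_{ij}u_ie_{ij}v_j^*$, \eqref{limit-mult} shows that $\|T_{\sigma,R}(uAv^*)-uA'v^*\|_p\to0$. Together with \eqref{limit-norm}, this gives $\|A'\|_p\le C\|A\|_p$.
\end{proof}

We can now prove the results announced in the introduction.

\begin{thm}\label{thm:quantum}
\begin{enumerate}[\rm(i)]
\item Let $d=2$. For every convex body, every $\theta$, $1\le p<\infty$ and $\lambda>\lambda_2(p)$, the means $B_R^\lambda$ converge in $L_p(\T^2_\theta)$.

\item Let $d\ge3$ and $k\ge2$. There is a body in $\C_+^k$ such that, for every irrational $\theta$, $1<p<\infty$ and
$$0<\lambda<\frac1k\Big\lfloor\frac{d-1}2\Big\rfloor\Big|\frac1p-\frac12\Big|,$$
the means $B^\lambda_R$ do not converge in $L_p(\T^d_\theta)$. For $k=2$, the bodies with this property form a residual set. For $d\ge4$, and with $\lfloor\frac d2\rfloor-1$ in place of $\lfloor\frac{d-1}2\rfloor$, such bodies exist in every neighbourhood of the ball in $\C^k_+$.

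\item Let $d\ge3$, let $\Omega$ be the body of Theorem \ref{thm:separation}, and let $p_d'<p<p_d$, $p\ne2$. The means of all positive orders converge in $L_p(\T^d_\theta)$ if and only if $\theta$ is rational.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (i) follows from Corollary \ref{cor:tori}(i) with $\M=\T^2_\theta$ and the isometry $x\mapsto(z\mapsto\alpha_z(x))$. Assertion (ii) follows from Theorem \ref{thm:Ck} and Lemma \ref{lem:irrational}. Likewise, the ``only if'' part of (iii) follows from Theorem \ref{thm:separation}(ii) and the same lemma.

Now let $\theta$ be rational. There are unitary matrices $V_1,\dots,V_d$ of some size $N$ with the same commutation relations as the $U_j$: take tensor products of clock and shift matrices, with one factor for each pair of indices. The assignment $U^n\mapsto z^nV^n$ preserves the normalized traces. So it extends to an isometry of $L_p(\T^d_\theta)$ into the $L_p$-space of $N\times N$ matrix-valued functions on $\T^d$. Under this isometry, $B_R^\lambda$ acts on each of the $N^2$ entries as the scalar Bochner-Riesz mean. By Corollary \ref{cor:tori}(ii), the $B_R^\lambda$ are uniformly bounded for every $\lambda>0$. This proves the ``if'' part of (iii).
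\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain. Bounded orthogonal systems and the $\Lambda(p)$-set problem. \emph{Acta Math.} 162 (1989), 227--245.

\bibitem{CS} L. Carleson and P. Sj\"olin. Oscillatory integrals and a multiplier problem for the disc. \emph{Studia Math.} 44 (1972), 287--299.

\bibitem{CXY} Z. Chen, Q. Xu and Z. Yin. Harmonic analysis on quantum tori. \emph{Comm. Math. Phys.} 322 (2013), 755--805.

\bibitem{Cla} L. Cladek. New $L^p$ bounds for Bochner-Riesz multipliers associated with convex planar domains with rough boundary. Preprint, 2015.

\bibitem{Erd} P. Erd\H os. On sets of distances of $n$ points in Euclidean space. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 5 (1960), 165--169.

\bibitem{Fef} C. Fefferman. The multiplier problem for the ball. \emph{Ann. of Math.} 94 (1971), 330--336.

\bibitem{Gal} P. X. Gallagher. A large sieve density estimate near $\sigma=1$. \emph{Invent. Math.} 11 (1970), 329--339.

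\bibitem{Har} A. Harcharras. Fourier analysis, Schur multipliers on $S^p$ and non-commutative $\Lambda(p)$-sets. \emph{Studia Math.} 137 (1999), 203--260.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis. \emph{Analysis in Banach spaces, Vol. I}. Springer, 2016.

\bibitem{Lai} X. Lai. Sharp estimates of noncommutative Bochner-Riesz means on two-dimensional quantum tori. \emph{Comm. Math. Phys.} 390 (2022), 193--230.

\bibitem{Lai2} X. Lai. Weak type $(1,1)$ boundedness of Bochner-Riesz means at the critical index on quantum tori. arXiv:2610.03107.

\bibitem{LL} X. Lai and S. Liu. Two-dimensional local smoothing in noncommutative spaces and its applications. arXiv:2611.30520.

\bibitem{NR} S. Neuwirth and \'E. Ricard. Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group. \emph{Canad. J. Math.} 63 (2011), 1161--1187.

\bibitem{OAI} OpenAI. Local smoothing for the Euclidean wave equation. Manuscript, 25 October 2026, github.com/openai/math.

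\bibitem{Pis} G. Pisier. Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps. \emph{Ast\'erisque} 247 (1998).

\bibitem{PX} G. Pisier and Q. Xu. Non-commutative $L^p$-spaces. In \emph{Handbook of the geometry of Banach spaces, Vol. 2}, 1459--1517. North-Holland, 2003.

\bibitem{Ric} \'E. Ricard. $L_p$-multipliers on quantum tori. \emph{J. Funct. Anal.} 270 (2016), 4604--4613.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets. \emph{Variational analysis}. Springer, 1998.

\bibitem{SZ} A. Seeger and S. Ziesler. Riesz means associated with convex domains in the plane. \emph{Math. Z.} 236 (2001), 643--676.

\bibitem{Wang} X. Wang. OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective. arXiv:2611.30274.

\end{thebibliography}

\end{document}
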